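\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Fields}{\mathcal F}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\MK}{\mathrm k^{\mathsf M}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A uniform basis for the invariants of Weyl groups]{A uniform proof of the decomposability of mod 2 cohomological invariants of Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

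\begin{abstract}
We give a short proof that the invariants of a Weyl group with values in a cycle module annihilated by 2 form a direct sum of shifted copies of the coefficient module, provided that the characteristic does not divide the group order. One formula yields the whole basis: to an involution we attach the top Stiefel-Whitney class of its $(-1)$-eigenspace, transferred from its centralizer. The proof needs no classification of root systems, no Witt invariants, no Milnor conjecture and no computer. It applies to all finite orthogonal reflection groups of order prime to the characteristic.
\end{abstract}

\maketitle

\section{Introduction}
\label{introSec}

Let $G$ be a finite group and $k_0$ a field of characteristic different from 2. Cohomological invariants are the characteristic classes of $G$-torsors over extensions of $k_0$. In the language of J.-P.~Serre's lectures \cite{Se03}, they are the natural transformations from $H^1(-, G)$ to a functor with values in abelian groups, such as mod 2 Milnor $K$-theory $\MK_*$. The model examples are the Stiefel-Whitney classes of quadratic forms \cite{De62, Mi70}. We shall only need the top one,
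$$
w_d(\lan b_1, \dots, b_d\ran) = \{b_1, \dots, b_d\}.
$$

Suppose that $G$ is a Weyl group whose order is invertible in $k_0$, and that $M_*$ is a cycle module annihilated by 2. C.~Hirsch proved in \cite[Theorem 2.2]{Hi20} that the invariants of $G$ with values in $M_*$ are \emph{completely decomposable}: each is a unique linear combination, with constant coefficients, of finitely many invariants with values in $\MK_*$.

\smallbreak

In this work, we prove that theorem for all types at once. Let $\sigma \in G$ satisfy $\sigma^2 = 1$, and let $V_\sigma$ be its $(-1)$-eigenspace in the reflection representation, of dimension $d$. The centralizer $C(\sigma)$ acts orthogonally on $V_\sigma$, so $w_d$ pulls back to an invariant $w_d(V_\sigma)$ of $C(\sigma)$. We show that the transfers
\begin{equation}
\label{introEq}
e_\sigma = \mathsf{cor}_{C(\sigma)}^G\, w_d(V_\sigma),
\end{equation}
one for each conjugacy class of such $\sigma$, form a basis.

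The formula works because of a cancellation. On a subgroup $P$ generated by commuting reflections, $e_\sigma$ becomes a sum over the $P$-orbits of conjugates of $\sigma$, and every orbit with more than one element contributes a multiple of 2. The remaining terms form a unitriangular system. To see that there are no further invariants, we compute a single residue, namely along a reflecting hyperplane.

\smallbreak

The two earlier approaches both go through the classification. Hirsch \cite{Hi20} starts from Serre's splitting principle and treats one type after another. For $D_{2n}$, $E_7$ and $E_8$ he needs Witt invariants and the Milnor conjecture, and for the last two types also computer calculations. Serre \cite{Se18} announced the result for Galois cohomology, with indications of proof. He indexes a basis by the classes of involutions, but its existence is again established by cases, with Witt invariants and the Milnor conjecture for the same types. His statement allows every characteristic other than 2, whereas we keep the hypothesis and the general coefficients of \cite{Hi20}.

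We take from \cite{Se18} the indexing by involutions and the pairing between invariants and involutions. That this pairing is well defined is stated there without proof. Our proof of it reduces to rank two, much as \cite{Hi20} uses $B_2$ to treat $B_n$. We also include a proof of the splitting principle. It is a condensed form of Serre's argument for symmetric groups \cite{Se03}, which was extended to reflection groups by J.~Ducoat \cite{Du11} and by S.~Gille and Hirsch \cite{GH22}. Finally, the vanishing of transfers from proper subgroups of an elementary abelian group is a classical device in group cohomology. To our knowledge, the basis \eqref{introEq} and the resulting classification-free proof are new.

\medbreak

The paper has two parts. Section \ref{resultsSec} states the theorem and lists the general facts that we quote, and Section \ref{prepSec} defines the pairing and the invariants $e_\sigma$. Sections \ref{resSec} and \ref{indepSec} show that the pairing detects invariants, and Section \ref{basisSec} evaluates it on the $e_\sigma$.

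\bigbreak
\begin{center}
{\bf\large Part I: Statement and tools}
\end{center}

\section{Main theorem and outline of the proof}
\label{resultsSec}

All fields have characteristic different from 2. We write $\Fields_k$ for the category of finitely generated extensions of a field $k$.

\subsection{Cycle modules}
Throughout, $M_*$ is a cycle module over $k_0$ in the sense of Rost \cite{Ro96} with $2M_* = 0$. It is thus a module over $\MK_* = K_*^{\mathsf M}/2$, which is itself an example, and it restricts to a cycle module over every $k \in \Fields_{k_0}$. The image of an element under a field extension is often denoted by the same letter. We use the following standard properties.

\begin{itemize}
\item[(M1)] \emph{Norms} \cite[R1c, R2d]{Ro96}. For an \'etale $F$-algebra $E$, let $\MK_*(E)$ be the direct sum over the field factors of $E$, and let $N_{E/F}\colon \MK_*(E) \to \MK_*(F)$ be the sum of the norm maps. It commutes with extension of $F$, and $N_{E/F}(x) = [E:F]\,x$ for $x \in \MK_*(F)$.

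\item[(M2)] \emph{Residues} \cite[R3a, R3c--R3e]{Ro96}. A prime divisor $Z$ of a normal $k$-variety with function field $K$ has a valuation $v$ and a residue map $\partial_Z\colon M_*(K) \to M_{*-1}(k(Z))$. The residue can be computed after any finite extension of $(K, v)$ with ramification index 1 and the same residue field. If $v$ is trivial on an intermediate field $k \subseteq F \subseteq K$, then $\partial_Z(m) = 0$ and $\partial_Z(\{u\}m) = v(u)m$ for $m \in M_*(F)$ and $u \in K^\times$.

\item[(M3)] \emph{Homotopy invariance} \cite[Proposition 8.6]{Ro96}. An element of $M_*(k(\A^n))$ whose residues vanish at all prime divisors of $\A^n$ comes from $M_*(k)$.

\item[(M4)] \emph{Closedness} \cite[Definition 2.1 (C)]{Ro96}. Let $o$ be a rational point of a normal $k$-surface $X$, and let $m \in M_*(k(X))$. If the curves $Z \ni o$ with $\partial_Z(m) \ne 0$ are regular, then the sum of $\partial_o\partial_Z(m)$ over these curves is zero.
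\end{itemize}

\subsection{Invariants with values in cycle modules}
For a finite group $G$ and $k \in \Fields_{k_0}$, let $\Inv^n_k(G, M_*)$ be the group of natural transformations $H^1(-, G) \to M_n$ on $\Fields_k$, and let $\Inv_k(G, M_*)$ be the direct sum over all $n$. Elements of $M_*(k)$ are regarded as constant invariants. An invariant is restricted to a subgroup by evaluating it on induced torsors.

If $G$ acts faithfully on a finite-dimensional $k$-vector space $V$, then the Galois extension $k(V)/k(V)^G$ is a versal torsor, denoted by $T_G$. Two foundational facts hold for every finite group; see \cite[Theorems 3.7 and 3.5]{GH22}, and \cite[12.3 and 11.1]{Se03} for Galois cohomology.

\begin{itemize}
\item[(I1)] An invariant $a$ is determined by $a(T_G)$.
\item[(I2)] The residue of $a(T_G)$ vanishes at every prime divisor of $V/G$ above which the inertia groups are trivial, that is, over whose generic point $V \to V/G$ is a torsor.
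\end{itemize}

\begin{definition}[{\cite[Definition 2.1]{Hi20}]
}]
We call $\Inv_{k_0}(G, M_*)$ \emph{completely decomposable} with the finite \emph{basis} $a_i \in \Inv_{k_0}^{d_i}(G, \MK_*)$, $i \in I$, if for every $k \in \Fields_{k_0}$ the map
$$
\bigoplus_{i \in I} M_{*-d_i}(k) \to \Inv_k(G, M_*), \qquad (m_i)_i \mapsto \sum_{i \in I} a_i m_i
$$
is bijective.
\end{definition}

\subsection{Reflection groups}
By a \emph{reflection group over $k$} we mean a finite subgroup $G$ of the orthogonal group of a non-degenerate quadratic space $(V, q)$ over $k$, such that $G$ is generated by reflections and $|G|$ is invertible in $k$. For each subgroup $G' \subseteq G$, averaging gives an orthogonal decomposition
\begin{equation}
\label{maschkeEq}
V = V^{G'} \oplus \sum_{g \in G'} (g - 1)V.
\end{equation}
In particular, an element $g \ne 1$ that fixes a hyperplane pointwise is a reflection.

An \emph{involution} is an element $\sigma \in G$ with $\sigma^2 = 1$, the identity included. It is determined by the non-degenerate subspace $V_\sigma := \ker(\sigma + 1)$, and its \emph{degree} is $\deg \sigma := \dim V_\sigma$. The reflections are the involutions of degree 1.

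\begin{theorem}
\label{mainThm}
Let $G$ be a Weyl group whose order is invertible in $k_0$ or, more generally, any reflection group over $k_0$. Then $\Inv_{k_0}(G, M_*)$ is completely decomposable. A basis is formed by the invariants $e_\sigma \in \Inv_{k_0}^{\deg\sigma}(G, \MK_*)$ of Section \ref{swSec}, where $\sigma$ runs through representatives of the conjugacy classes of involutions.
\end{theorem}

The first case is contained in the second by the following observation.

\begin{lemma}
\label{weylLem}
A Weyl group $G$ whose order is invertible in $k_0$ is a reflection group over $k_0$.
\end{lemma}

\begin{proof}
Let $L$ be the root lattice. Scale the scalar product so that the shortest roots of each irreducible component have $(\alpha, \alpha) = 2$. It is then integral on $L$, every root has $(\alpha, \alpha) \in \{2, 4, 6\}$, and the value 6 occurs only if $G$ contains an element of order 6 \cite[Chap.~VI, \S 1, Nos.~3--4]{Bo68}. Hence the roots stay anisotropic in $V := L \otimes k_0$, and the generators $s_\alpha$ act on $V$ as the corresponding reflections.

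For a subgroup $G'$, the averaging idempotent is defined over $\Z[1/|G|]$, so that $\dim V^{G'} = \operatorname{rank} L^{G'}$. Taking $G'$ cyclic shows that the action is faithful. Taking $G' = G$ gives $V^G = 0$. The radical of $V$ is fixed by every $s_\alpha$, so it is zero.
\end{proof}

We quote two classical theorems on a reflection group $G$ over $k$.

\begin{itemize}
\item[(R1)] \emph{Chevalley's theorem.} The quotient $V/G$ is an affine space \cite[Chap.~V, \S 5, Theorem 4]{Bo68}.
\item[(R2)] \emph{Steinberg's theorem.} The stabilizer of a vector is generated by reflections \cite[Chap.~V, \S 5, Exercise 8]{Bo68}, \cite[Theorem 4.3 (ii)]{GH22}. By iteration, so is the pointwise stabilizer of a subspace.
\end{itemize}

The proof of Theorem \ref{mainThm} runs as follows. To an invariant $a$ and a set $A$ of commuting reflections we attach a coefficient $\lan a, A\ran \in M_*(k)$. These coefficients determine $a$ (Proposition \ref{splitProp}), and they depend only on the conjugacy class of the product of the elements of $A$ (Proposition \ref{indepProp}). The coefficients of the $e_\sigma$ form a unitriangular matrix (Proposition \ref{triProp}).

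\section{Preparations}
\label{prepSec}

From here on, $k \in \Fields_{k_0}$, the group $G \subseteq O(V, q)$ is a reflection group over $k$, and invariants are taken over $k$.

\subsection{Frames}
For a reflection $s \in G$, let $H_s := V_s^\perp$ be its hyperplane and $G_s$ the pointwise stabilizer of the line $V_s$. By (R2), $G_s$ is a reflection group on $H_s$. An element that preserves $H_s$ acts on $V_s$ by $\pm 1$, so the stabilizer of $H_s$ is $\lan s\ran \times G_s$.

A \emph{frame} is a possibly empty set $A$ of reflections in $G$ whose lines are pairwise orthogonal. It generates a group $P_A = (\Z/2)^A$. The product $\sigma_A$ of its elements is the involution with $V_{\sigma_A} = \bigoplus_{s \in A} V_s$, and we call $A$ a frame \emph{of} $\sigma_A$. The next lemma is well known, see \cite[Proposition 2.5]{Se22}.

\begin{lemma}
\label{frameLem}
Every involution $\sigma$ has a frame. Every reflection $s \in G$ with $V_s \subseteq V_\sigma$ belongs to a frame of $\sigma$.
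\end{lemma}

\begin{proof}
We use induction on $\deg \sigma$, the identity having the empty frame. If $\sigma \ne 1$, the pointwise stabilizer of $V_\sigma^\perp$ is non-trivial. By (R2) it contains a reflection $s$, and then $V_s \subseteq V_\sigma$. For any such $s$, the element $\sigma s$ is an involution with $V_{\sigma s} = V_\sigma \cap H_s$. Adding $s$ to a frame of $\sigma s$ gives a frame of $\sigma$.
\end{proof}

\subsection{Invariants of $(\Z/2)^A$}
A $(\Z/2)^A$-torsor over $F$ is a family $(u_s)_{s \in A}$ of square classes. For $B \subseteq A$, let $x_B$ be the invariant sending it to $\prod_{s \in B}\{u_s\}$. We need the following version of \cite[\S 16]{Se03}.

\begin{lemma}
\label{expLem}
Let $A$ be a finite set and $G'$ a finite group. Every $a \in \Inv_k((\Z/2)^A \times G', M_*)$ has a unique expansion $a = \sum_{B \subseteq A} x_B a_B$ with $a_B \in \Inv_k(G', M_*)$.
\end{lemma}

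\begin{proof}
By induction it suffices to treat $|A| = 1$. Fix a $G'$-torsor $T$ over $F \in \Fields_k$. Then $u \mapsto a(u, T)$ is an invariant of $\Z/2$ over $F$. By (I2), its value at the versal torsor $F(\sqrt t)/F(t)$ has no residue on $\A^1_F$ outside $t = 0$. Let $m_1 \in M_*(F)$ be the residue at $t = 0$. By (M2) and (M3), the value equals $m_0 + \{t\}m_1$ for some $m_0 \in M_*(F)$. Now (I1) gives
$$
a(u, T) = m_0 + \{u\}m_1
$$
for all $F' \in \Fields_F$ and $u \in F'^\times$. This identity determines $m_0$, by taking $u = 1$, and $m_1$, by taking $u = t$ and the residue. Hence $m_0$ and $m_1$ are unique and compatible with extension of $F$, so they are invariants of $T$.
\end{proof}

Let $a \in \Inv_k(G, M_*)$. We apply Lemma \ref{expLem} in two ways.
\begin{itemize}
\item For a frame $A$, let $\lan a, A\ran \in M_*(k)$ be the coefficient of $x_A$ in the restriction of $a$ to $P_A$. This is Serre's pairing \cite{Se18}.
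\item For a reflection $s$, let $D_s a \in \Inv_k(G_s, M_*)$ be the coefficient of $x_{\{s\}}$ in the restriction of $a$ to $\lan s\ran \times G_s$.
\end{itemize}
Uniqueness of the expansion gives
\begin{equation}
\label{recEq}
\lan a, A\ran = \lan D_s a, A \setminus \{s\}\ran \qquad \text{for } s \in A.
\end{equation}
Since inner automorphisms act trivially on $H^1(-, G)$, we also have
\begin{equation}
\label{conjEq}
\lan a, gAg^{-1}\ran = \lan a, A\ran \qquad \text{for } g \in G.
\end{equation}

\subsection{Transferred Stiefel-Whitney invariants}
\label{swSec}
Let $\sigma$ be an involution of degree $d$. Its centralizer $C(\sigma)$ acts on the quadratic space $(V_\sigma, q)$. If $T$ is a $G$-torsor over $F$, then $T/C(\sigma) = \Spec(E)$ for an \'etale $F$-algebra $E$, and $T \to \Spec(E)$ is a $C(\sigma)$-torsor. Twisting $(V_\sigma, q)$ by this torsor gives a quadratic form $\lan b_1, \dots, b_d\ran$ with $b_i \in E^\times$. We set
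$$
e_\sigma(T) := N_{E/F}\big(\{b_1, \dots, b_d\}\big) \in \MK_d(F).
$$
Over each field factor of $E$, the symbol is the top Stiefel-Whitney class of the form, so it does not depend on the diagonalization \cite[\S 3]{Mi70}. By (M1) the construction commutes with extension of $F$. Thus $e_\sigma \in \Inv^d_k(G, \MK_*)$. For $\sigma = 1$ it is the constant 1.

\bigbreak
\begin{center}
{\bf\large Part II: Computation of the invariants}
\end{center}

\section{Residues and the splitting principle}
\label{resSec}

For a reflection $s$, let $Z_s \subseteq V/G$ be the image of $H_s$. The prime divisors of $V$ above a given prime divisor of $V/G$ form one $G$-orbit. Hence $Z_r = Z_s$ if and only if the reflections $r$ and $s$ are conjugate. Let $T_{G_s}$ be the versal torsor given by the action of $G_s$ on $H_s$. It is defined over $K_s := k(H_s)^{G_s}$.

\begin{lemma}
\label{resLem}
The function field of $Z_s$ is $K_s$, and for every $a \in \Inv_k(G, M_*)$,
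$$
\partial_{Z_s}\big(a(T_G)\big) = (D_s a)(T_{G_s}).
$$
At the prime divisors of $V/G$ that are not of the form $Z_s$, the residue of $a(T_G)$ vanishes.
\end{lemma}

\begin{proof}
A prime divisor of $V$ with non-trivial inertia is fixed pointwise by some $g \ne 1$, so it is one of the $H_s$. The last assertion therefore follows from (I2).

The decomposition group of $H_s$ is $\lan s\ran \times G_s$. Write $V = V_s \oplus H_s$ and let $y$ be a coordinate on $V_s$. Then $k(V) = k(H_s)(y)$, and the decomposition field is $K_s(y^2)$, on which $H_s$ induces the $y^2$-adic valuation. Passing to the decomposition field has ramification index 1 and preserves the residue field \cite[Chap.~I, \S 7, Proposition 21]{Se79}. Thus $k(Z_s) = K_s$, and we may compute the residue over $K_s(y^2)$.

Over this field, $T_G$ is induced from the $(\lan s\ran \times G_s)$-torsor $k(V)/K_s(y^2)$, which is the pair $(y^2, T_{G_s})$. By the definition of $D_s a$, the element $a(T_G)$ therefore becomes
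$$
m + \{y^2\} \cdot (D_s a)(T_{G_s})
$$
for some $m \in M_*(K_s)$. Now apply (M2).
\end{proof}

\begin{proposition}[Serre's splitting principle]
\label{splitProp}
If $a \in \Inv_k(G, M_*)$ satisfies $\lan a, A\ran = 0$ for every frame $A$, then $a = 0$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. Let $s$ be a reflection. For every frame $B$ of $G_s$, the set $B \cup \{s\}$ is a frame of $G$, so $\lan D_s a, B\ran = 0$ by \eqref{recEq}. By induction, $D_s a = 0$. Lemma \ref{resLem} now shows that $a(T_G)$ has no residues on $V/G$. By (R1) and (M3) it comes from $M_*(k)$, so $a$ is constant by (I1). The constant is $\lan a, \varnothing\ran = 0$.
\end{proof}

\section{Frames of the same involution}
\label{indepSec}

\subsection{Dihedral groups}
Suppose that $\dim V = 2$ and that $G$ is generated by two non-conjugate reflections $r$ and $s$. Then $G$ is dihedral, every reflection is conjugate to $r$ or to $s$, and $rs$ has even order. The element of order 2 in $\lan rs\ran$ has determinant 1, so it is $-1$. Hence $\{r, -r\}$ and $\{s, -s\}$ are frames of $-1$.

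\begin{lemma}
\label{dihLem}
In this situation, $\lan a, \{r, -r\}\ran = \lan a, \{s, -s\}\ran$ for all $a \in \Inv_k(G, M_*)$.
\end{lemma}

\begin{proof}
Let $y$ be a coordinate on the line $H_s$. The coordinate ring of $Z_s$ is the image of $k[V]^G$ in $k[y]$. It lies in $k[y^2]$ because $-1 \in G$, and it contains $y^2$ because $q$ restricts to a non-zero multiple of $y^2$. So $Z_s$ is an affine line with coordinate $y^2$, whose origin is the image $o$ of $0 \in V$.

Since $G_s = \{1, -s\}$ and $T_{G_s}$ is the square class of $y^2$, Lemma \ref{resLem} and \eqref{recEq} give
$$
\partial_{Z_s}\big(a(T_G)\big) = \lan a, \{s\}\ran + \{y^2\} \cdot \lan a, \{s, -s\}\ran.
$$
The residue of this element at $o$ is $\lan a, \{s, -s\}\ran$. The same holds for $r$. The curves $Z_r$ and $Z_s$ are distinct, and $a(T_G)$ has no residue along any other curve. By (M4) the two coefficients add up to zero, and hence they are equal.
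\end{proof}

\subsection{The general case}

\begin{proposition}
\label{indepProp}
For $a \in \Inv_k(G, M_*)$, the coefficient $\lan a, A\ran$ depends only on the conjugacy class of $\sigma_A$.
\end{proposition}

\begin{proof}
By \eqref{conjEq}, it suffices to compare frames of one involution $\sigma$. We use induction on $\deg \sigma$, for all reflection groups simultaneously. In degree 0 there is only the empty frame, so let $\sigma \ne 1$.

Let $s$ be a reflection with $V_s \subseteq V_\sigma$. It belongs to some frame of $\sigma$ by Lemma \ref{frameLem}. By \eqref{recEq} and the induction hypothesis for $D_s a$ and $\sigma s \in G_s$, all frames of $\sigma$ that contain $s$ give the same coefficient, say $\lambda(s)$. It remains to show that $\lambda(r) = \lambda(s)$ for any two such reflections.

The group $G'$ generated by $r$ and $s$ centralizes $\sigma$. If $r$ and $s$ are conjugate in $G'$, the claim therefore follows from \eqref{conjEq}. Otherwise, consider the plane $U := V_r + V_s \subseteq V_\sigma$. By \eqref{maschkeEq} it is non-degenerate and $G'$ acts trivially on $U^\perp$. Thus $G'$ is a reflection group on $U$ to which Lemma \ref{dihLem} applies. In particular, $G'$ contains the involution $z$ with $V_z = U$.

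Choose a frame $B$ of the involution $\sigma z$. Its lines span $V_\sigma \cap U^\perp$, so $P_B \times G'$ is a subgroup of $G$, and both $B \cup \{r, rz\}$ and $B \cup \{s, sz\}$ are frames of $\sigma$. Let $b \in \Inv_k(G', M_*)$ be the coefficient of $x_B$ in the restriction of $a$ to $P_B \times G'$. Then
\[
\lambda(r) = \lan b, \{r, rz\}\ran = \lan b, \{s, sz\}\ran = \lambda(s)
\]
by Lemma \ref{dihLem}.
\end{proof}

For an involution $\tau$ we may now write $\lan a, \tau\ran := \lan a, A\ran$, where $A$ is any frame of $\tau$.

\section{The basis}
\label{basisSec}

\begin{proposition}
\label{triProp}
Let $\sigma$ be an involution of degree $d$ and $A$ a frame with $|A| \ge d$. Then
$$
\lan e_\sigma, A\ran =
\begin{cases}
1 & \text{if $\sigma_A$ is conjugate to $\sigma$,}\\
0 & \text{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
Put $P := P_A$. Take indeterminates $t_s$, $s \in A$, and let
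$$
F := k(t_s : s \in A), \qquad L := F(\sqrt{t_s} : s \in A).
$$
Then $L/F$ is a versal $P$-torsor. Let $T$ be the induced $G$-torsor. By (I1), we can read off $\lan e_\sigma, A\ran$ from any expansion of $e_\sigma(T)$ in the monomials $\prod_{s \in B}\{t_s\}$, $B \subseteq A$, with coefficients in $\MK_*(k)$.

Identify $G/C(\sigma)$ with the set of conjugates $\tau$ of $\sigma$. The equivariant bundle $G \times^{C(\sigma)} V_\sigma$ on this set has fibre $V_\tau$ at $\tau$. Hence the algebra $E$ of Section \ref{swSec} has one field factor for each $P$-orbit of conjugates. For the orbit of $\tau$, with stabilizer $Q := P \cap C(\tau)$, this factor is $L^Q$, and the quadratic form over it is the twist of $(V_\tau, q)$ by the $Q$-torsor $L/L^Q$.

As $Q$ is an elementary abelian 2-group, $V_\tau$ has an orthogonal basis $v_1, \dots, v_d$ of eigenvectors of $Q$. Put $c_i := q(v_i) \in k^\times$. Every character of $Q$ extends to $P$. So $Q$ acts on $v_i$ by the same character as on $\sqrt{u_i} \in L$, for a suitable product $u_i$ of some of the $t_s$. The twisted form is then $\lan c_1u_1, \dots, c_du_d\ran$. Its entries lie in $F$, so by (M1) the orbit of $\tau$ contributes
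\begin{equation}
\label{orbitEq}
[P : Q] \cdot \prod_{i \le d}\big(\{c_i\} + \{u_i\}\big)
\end{equation}
to $e_\sigma(T)$. The index is a power of 2, so this vanishes unless $Q = P$.

Suppose that $Q = P$. The eigenspaces of $P$ on $V$ are $V^P$ and the lines $V_s$, $s \in A$. Thus either $v_i \in V^P$ and $u_i = 1$, or $v_i$ spans some $V_s$ and $u_i = t_s$. No $s$ occurs twice. When we multiply out \eqref{orbitEq}, the monomial $\prod_{s \in A}\{t_s\}$ therefore appears only if every $s \in A$ occurs. As $|A| \ge d$, this means that $V_\tau = \bigoplus_{s \in A} V_s$, that is, $\tau = \sigma_A$. Conversely, if $\sigma_A$ is a conjugate of $\sigma$, then it is centralized by $P$, and its orbit contributes this monomial with coefficient 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
By Lemma \ref{weylLem}, it suffices to treat a reflection group $G$ over $k_0$. Let $k \in \Fields_{k_0}$. After extending scalars, $G$ is a reflection group over $k$, and its invariants $e_\sigma$ are the restrictions of those defined over $k_0$. Let $\Sigma$ be a set of representatives of the conjugacy classes of involutions, and consider
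$$
\bigoplus_{\sigma \in \Sigma} M_{*-\deg\sigma}(k) \xrightarrow{\ \Psi\ } \Inv_k(G, M_*) \xrightarrow{\ \Phi\ } \bigoplus_{\tau \in \Sigma} M_{*-\deg\tau}(k),
$$
where $\Psi((m_\sigma)_\sigma) := \sum_\sigma e_\sigma m_\sigma$ and $\Phi(a) := (\lan a, \tau\ran)_\tau$. By Propositions \ref{splitProp} and \ref{indepProp}, $\Phi$ is injective. By Proposition \ref{triProp}, the $\tau$-component of $\Phi\Psi((m_\sigma)_\sigma)$ equals
$$
m_\tau + \sum_{\deg\sigma > \deg\tau} \lan e_\sigma, \tau\ran\, m_\sigma.
$$
So $\Phi\Psi$ is unitriangular, hence bijective. It follows that $\Phi$ is bijective, and therefore so is $\Psi$.
\end{proof}

\begin{remark}
The degrees of the classes of involutions are tabulated in \cite[2.7]{Se22}. They are $0, 1, 2, 3, 3, 4, 4, 5, 6, 7$ for $E_7$ and $0, 1, 2, 3, 4, 4, 5, 6, 7, 8$ for $E_8$, in agreement with the bases computed in \cite{Hi20}.
\end{remark}

\begin{remark}
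For a Weyl group and Galois cohomology with $\Z/2$-coefficients, one can also read \eqref{introEq} in the group cohomology $H^d(G, \Z/2)$, using the top Stiefel-Whitney class of the \emph{real} $(-1)$-eigenspace of $\sigma$. The proof of Proposition \ref{triProp} then gives \eqref{orbitEq} without the terms $\{c_i\}$, for every frame $A$. The restriction to $P_A$ is thus the sum of the $x_B$ over those $B \subseteq A$ for which $\sigma_B$ is conjugate to $\sigma$. Read in this way, \eqref{introEq} is a closed formula for the canonical basis of \cite[Theorem B]{Se18}.
\end{remark}

\end{document}
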